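\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{thmintro}{Theorem}
\newtheorem{egintro}[thmintro]{Example}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\Kos}{Kos}
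\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}

\title[Connected compact groups and Kirchberg algebras]{Actions of connected compact Lie groups on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the faithful minimal actions of a connected compact Lie group $G$ whose fixed point algebra is a unital Kirchberg algebra. If $\pi_1(G)$ is torsion-free, the answer depends only on the rank of $G$ and the dimension of its center. For Rokhlin actions it depends only on the rank: on every unital Kirchberg algebra, the Rokhlin actions of $G$ are in bijection with those of a torus.

For an arbitrary connected $G$ of rank $r$, we identify $KK^G$ with a category of $r$-dimensional diagrams in non-equivariant $KK$-theory. Assuming the UCT for the twisted crossed products, and inverting the primes $p\le r/2+1$, we deduce that a complete invariant is a $2$-periodic complex of modules over the twisted representation ring, together with a unit class. Every complex with countable homology occurs.
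\end{abstract}

\maketitle

\section{Introduction}

The classification of Kirchberg algebras has an analytic half, which turns $KK$-equivalences into isomorphisms, and a topological half, which describes the $KK$-equivalence classes by algebraic data. For actions of a connected group, both halves were carried out by Gardella \cite{Gar} in the case of circle actions with the Rokhlin property. Such an action is dual to an automorphism of its fixed point algebra. It is determined by its unital $KK^\T$-class and, under the UCT, by a pair of pure extensions of abelian groups. Arano and Kubota \cite{AK} extended the analytic half to Rokhlin actions of other compact groups, and classified actions with the continuous Rokhlin property.

The analytic half is now available in great generality. Call a faithful action $\alpha$ of a compact group $G$ on a separable unital $C^*$-algebra $A$ a \emph{Kirchberg action} if $A^\alpha$ is a Kirchberg algebra and $A\cap(A^\alpha)'=\C$. The algebra $A$ is then itself a Kirchberg algebra, and Rokhlin actions on unital Kirchberg algebras are examples. By theorems of Gabe and Szab\'o \cite{GS} and Izumi \cite{Izu}, Kirchberg actions are classified by their unital $KK^G$-classes.

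The topological half has lagged behind. The equivariant UCT of Rosenberg and Schochet \cite{RS} is a spectral sequence, and equivariant $K$-theory is an incomplete invariant even for Rokhlin actions of the circle \cite{Gar}. Bentmann and Meyer \cite{BM} complete it by a class in $\mathrm{Ext}^2$ when it has projective dimension at most two. This covers all circle actions in the bootstrap class, but for a group of rank $r$ one has to expect projective dimension $r+1$.

In this paper we treat the topological half for connected compact Lie groups of every rank. Such a group is called a \emph{Hodgkin group} if its fundamental group is torsion-free. Our first result says that the classification sees very little of a Hodgkin group.

\begin{thmintro}\label{A}
(See Theorem~\ref{thm:bij}.)
Let $G$ and $H$ be Hodgkin groups of the same rank whose centers have the same dimension. Then $KK^G$ and $KK^H$ are equivalent triangulated categories. For every unital Kirchberg algebra $A$, the equivalence induces a bijection between the conjugacy classes of Kirchberg actions of $G$ on $A$ and those of $H$ on $A$. Corresponding actions have isomorphic fixed point algebras.
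\end{thmintro}

For instance, $E_8$, $SU(9)$ and $SU(2)^8$ have the same Kirchberg actions in this sense. The equivalence is explicit: it has the form $A\mapsto(A\otimes X)\rtimes G$ for a Koszul complex $X$ in $KK^{G\times H}$. For Rokhlin actions the center becomes irrelevant as well.

\begin{thmintro}\label{B}
(See Theorem~\ref{thm:Rok}.)
Let $G$ be a Hodgkin group of rank $r$ and let $A$ be a unital Kirchberg algebra. The conjugacy classes of Rokhlin actions of $G$ on $A$ are in bijection with those of Rokhlin actions of $\T^r$ on $A$. Corresponding actions have isomorphic fixed point algebras.
\end{thmintro}

In particular, the classification in \cite{Gar} is also a classification of the Rokhlin actions of $SU(2)$.

Now let $G$ be any connected compact Lie group of rank $r$. Write $G=\tG/Z$, with $\tG$ a Hodgkin group and $Z$ finite and central. The ring $R=R(\tG)$ is graded by $\hZ$ and has a basis of monomials in $r$ generators. These monomials are the arrows of a category $\Lambda$ with object set $\hZ$. The role of the predual automorphism is taken over by a diagram of this shape.

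\begin{thmintro}\label{C}
(See Theorem~\ref{thm:diag} and Corollary~\ref{cor:rankone}.)
The category $KK^G$ is equivalent to the homotopy category of coherent $\Lambda$-diagrams in non-equivariant $KK$-theory. In particular, the Kirchberg actions of $SU(2)$ are classified by pairs $(B,\xi)$, where $B$ is an arbitrary unital Kirchberg algebra and $\xi\in KK(B,B)$ is arbitrary. There is a similar statement for $SO(3)$.
\end{thmintro}

None of these theorems assumes the UCT. When it holds, we can pass from diagrams to algebra. Let $N$ be the product of the primes $p\le r/2+1$.

\begin{thmintro}\label{D}
(See Theorem~\ref{thm:alg} and Corollary~\ref{cor:class}.)
Consider the Kirchberg actions of $G$ for which $A\rtimes\tG$ satisfies the UCT and $N$ is invertible on its $K$-theory. Their conjugacy classes are in bijection with the quasi-isomorphism classes of pairs $(C,u)$, where $C$ is any $2$-periodic complex of $\hZ$-graded $R[1/N]$-modules with countable homology, and $u\in H_0(C)$ has trivial $\hZ$-degree. Moreover,
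\[K_*^{\tG}(A)\cong H_*(C)\qquad\text{and}\qquad K_*(A)\cong H_*(\Z\otimes^L_RC).\]
A unit-preserving isomorphism of the modules $K_*^{\tG}$ is induced by a conjugacy if and only if it is induced by a morphism between the complexes in the derived category.
\end{thmintro}

For a Hodgkin group one takes $\tG=G$, and the hypothesis says that $A^\alpha$ satisfies the UCT and absorbs $M_{N^\infty}$. We have $N=1$ in rank one, $N=2$ in ranks two and three, and $N=30$ for $E_8$. We do not obtain an algebraic invariant at the primes dividing $N$, nor do we claim that the bound is optimal. Theorems~\ref{A}--\ref{C} apply at all primes.

Even rationally, the complex contains information that neither $K$-theory nor a class in $\mathrm{Ext}^2$ can record.

\begin{egintro}
(See Example~\ref{eg}.)
There are infinitely many pairwise non-conjugate Kirchberg actions of $SU(4)$ on $\Ot$ which have the same UCT fixed point algebra, the same pointed module $K_0^G\cong\Q$, and $K_1^G=0$.
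\end{egintro}

Several ingredients are borrowed. The Koszul resolution of the diagonal of $G$ goes back to Hodgkin's K\"unneth theorem; for its role in $KK$-theory see \cite{RS,MN2,Gof}. What we add is its use as a kernel between two different groups. Theorem~\ref{C} is related to the description of equivariant $KU$-modules in \cite{MNN}, and to Meyer's description of actions of torsion-free groups by bundles \cite{Mey}. The proof of Theorem~\ref{D} adapts the truncation method of Pstr\k{a}gowski \cite{Pst} and Patchkoria--Pstr\k{a}gowski \cite{PP}, which builds on ideas of Bousfield, Franke, and Goerss--Hopkins. Their algebraicity theorems use sparseness of the coefficients, which $KU$ lacks; Lemma~\ref{lma:trunc} takes its place.

Throughout, groups are compact Lie groups, connected groups are nontrivial, and tensor products are minimal. All $C^*$-algebras other than sequence algebras are separable.

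\section{Duality for groups of equal rank}

In this section we prove Theorem~\ref{A}. We first record the results from the literature that reduce it to a statement about triangulated categories. We then construct the equivalence; see Theorem~\ref{thm:equiv}.

Let $\alpha$ be an action of $G$ on a unital $C^*$-algebra $A$. We write $A_\infty$ for the algebra of bounded sequences in $A$ with equicontinuous orbits, modulo the null sequences. The action is \emph{isometrically shift-absorbing} if $\OI$, with the quasi-free action associated to $L^2(G)^{\oplus\infty}$, embeds unitally and equivariantly in $A_\infty\cap A'$.

\begin{thm}[Gabe--Szab\'o, Izumi, Mukohara]\label{thm:GS}\leavevmode
\begin{enumerate}
\item An action $\alpha$ on a unital algebra $A$ is a Kirchberg action if and only if $A$ is a Kirchberg algebra and $\alpha$ is isometrically shift-absorbing. In this case $A\rtimes G$ is simple, so it contains $A^\alpha$ as a full corner.
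\item Every $KK^G$-equivalence between Kirchberg actions that preserves $[1]\in K_0^G$ is induced by a conjugacy.
\item For every nuclear $G$-algebra $D$ and every $u\in K_0^G(D)$, there are a Kirchberg action on some $A$ and a $KK^G$-equivalence $D\to A$ taking $u$ to $[1_A]$.
\end{enumerate}
\end{thm}

Part~(1) is \cite[Theorem~1.2]{Izu} together with \cite{Muk}, and part~(2) is \cite[Corollary~6.4]{GS}. For~(3), \cite[Theorem~3.13]{GS} gives an equivalent isometrically shift-absorbing action on a stable Kirchberg algebra $B$. By \cite{Muk}, $B^G$ is purely infinite simple and full in $B\rtimes G$. Hence $u$ is represented by a nonzero projection $p\in B^G$, and we take $A=pBp$.

Thus conjugacy classes of Kirchberg actions are the same as isomorphism classes of pairs $(D,u)$ in $KK^G$ with $D$ nuclear.

We use the triangulated structure of $KK^G$ from \cite{MN1}. The cone of a morphism between nuclear algebras may be chosen nuclear, by representing the morphism as a semisplit extension. Let $\langle\C\rangle$ denote the localizing subcategory generated by $\C$. An object of $\langle\C\rangle$ with $K_*^G=0$ is zero.

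\begin{thm}[Meyer--Nest \cite{MN2}; see also \cite{DEM}]\label{thm:MN}
Let $G$ be a Hodgkin group. A $G$-algebra $A$ belongs to $\langle\C\rangle$ if and only if $A\rtimes G$ satisfies the UCT. In particular, if $A\rtimes G\cong0$ in $KK$, then $A\cong0$ in $KK^G$.
\end{thm}

Taking the crossed product by $G$ is an exact functor $j_G\colon KK^{G\times H}\to KK^H$. We have $j_G(A\otimes B)=j_G(A)\otimes B$ when $G$ acts trivially on $B$. By the Green--Julg theorem, $K_*^H(j_GA)=K_*^{G\times H}(A)$. Let $G\times G$ act on $C(G)$ by left and right translations. Taking the crossed product by the first copy of $G$, the imprimitivity theorem gives a natural isomorphism
\begin{equation}\label{eq:Green}
j_G(A\otimes C(G))\cong A\qquad\text{for }A\in KK^G.
\end{equation}

\begin{nota}\label{nota:R}
Let $G$ be a Hodgkin group of rank $r$ whose center has dimension $r-s$. By \cite{Ste},
\[R(G)=\Z[v_1,\dots,v_s,v_{s+1}^{\pm1},\dots,v_r^{\pm1}],\]
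where $v_i$ is the class of an irreducible representation $V_i$, one-dimensional for $i>s$. We fix such generators and put $x_i=v_i-\dim V_i$.

For $f\in R(G)=KK^G(\C,\C)$, let $\iota\colon\C\to\C/f$ be a nuclear cone of $f$. For a sequence $f=(f_1,\dots,f_n)$, put
\[\Kos(f)=\C/f_1\otimes\dots\otimes\C/f_n\in\langle\C\rangle,\]
and write $\iota\in K_0^G(\Kos(f))$ for the product of the maps $\iota$. If the sequence is regular, induction on $n$ shows that $K_*^G(\Kos(f))$ is $R(G)/(f)$, concentrated in degree zero and generated by $\iota$.
\end{nota}

\begin{lma}\label{lma:Kos}
Let $G$ be a Hodgkin group and let $f,g\in R(G)$.
\begin{enumerate}
\item The element $f$ acts as zero on $\C/f$. Consequently, $\C/f\otimes\C/g\cong\C/f\otimes\C/(g+f)$.
\item Write $x_i$ and $x_i'$ for the two copies of $x_i$ in $R(G\times G)$. Then $\Kos(x-x')\cong C(G)$ in $KK^{G\times G}$ and $\Kos(x)\cong C(G)$ in $KK^G$, by isomorphisms taking $\iota$ to $[1]$.
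\end{enumerate}
\end{lma}

\begin{proof}
(1). We may assume that $f\ne0$. Since $R(G)$ is a domain, $K_1^G(\C/f)=0$. Therefore $\iota^*\colon KK^G(\C/f,\C/f)\to R(G)/f$ is injective, and $f\cdot\id=0$. The two tensor products are now cones of the same endomorphism of $\C/f$.

(2). The two copies of $V_i$ define isomorphic equivariant bundles over $G=(G\times G)/\Delta$, where $\Delta$ is the diagonal subgroup. Hence $f_i=x_i-x_i'$ acts as zero on $C(G)$. Since $\Kos(f_1,\dots,f_i)$ is a cone of $f_i$ acting on $\Kos(f_1,\dots,f_{i-1})$, the unit $\C\to C(G)$ extends step by step to a morphism $\Kos(x-x')\to C(G)$. On $K_*^{G\times G}$ it induces the isomorphism $R(G\times G)/(x-x')\to R(\Delta)$. Both objects belong to $\langle\C\rangle$ by Theorem~\ref{thm:MN}, so the morphism is invertible. Restriction to $G\times\{1\}$ sends $x_i'$ to $0$ and gives the second isomorphism.
\end{proof}

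Let $G$ and $H$ be Hodgkin groups of the same rank $r$. Let $s_G$, $x_i$ and $s_H$, $y_i$ be their data from Notation~\ref{nota:R}. Put $X=\Kos(x-y)\in KK^{G\times H}$, and define exact functors
\[\Theta\colon KK^G\to KK^H,\quad\Theta(A)=j_G(A\otimes X),\]
\[\Theta'\colon KK^H\to KK^G,\quad\Theta'(B)=j_H(B\otimes X).\]
Fix a set $I\subseteq\{1,\dots,r\}$ containing all $i>\min(s_G,s_H)$. Let $KK^G_I$ be the full subcategory of those objects on which $w=\prod_{i\in I}(1+x_i)$ acts invertibly, and define $KK^H_I$ in the same way.

\begin{thm}\label{thm:equiv}
The functors $\Theta$ and $\Theta'$ restrict to mutually inverse equivalences between $KK^G_I$ and $KK^H_I$. For $A\in KK^G_I$, there are $KK$-equivalences
\[A\rtimes G\cong\Theta(A)\rtimes H\qquad\text{and}\qquad A\cong\Theta(A).\]
The first induces the map $u\mapsto u\otimes\iota$ from $K_*^G(A)$ to $K_*^H(\Theta A)=K_*^{G\times H}(A\otimes X)$. Together they intertwine the forgetful maps from equivariant to ordinary $K$-theory.
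\end{thm}

\begin{proof}
By Lemma~\ref{lma:Kos}(1), $x_i-y_i$ acts as zero on $X$. So $y_i$ acts on $\Theta(A)$ as $\Theta(x_i\cdot\id_A)$, and $\Theta$ maps $KK^G_I$ to $KK^H_I$. The same argument applies to $\Theta'$.

Put $E=j_H(X)\in KK^G$, and let $\eta\colon\C\to E$ be the morphism given by $\iota\in K_0^{G\times H}(X)=K_0^G(E)$.

\smallskip
\textbf{Claim:} \emph{$\id_A\otimes\eta\colon A\to A\otimes E$ is invertible for $A\in KK^G_I$.}
The sequence $x-y$ is regular, so $\eta$ induces on $K_*^G$ the localization map
\[R(G)\to R(G\times H)/(x-y)=R(G)\big[(1+x_i)^{-1}:i>s_H\big].\]
This becomes an isomorphism after inverting $w$. Let $W$ be the homotopy colimit of $\C\xrightarrow{w}\C\xrightarrow{w}\cdots$. Then $\eta\otimes\id_W$ is an isomorphism on $K_*^G$. Since $E\in\langle\C\rangle$ by Theorem~\ref{thm:MN}, it is invertible. For $A\in KK^G_I$ we have $A\cong A\otimes W$, and the claim follows.
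\smallskip

To compute $\Theta'\Theta$, we work over $G\times H\times G$ and write $X'=\Kos(x'-y)$ for the second copy of $X$. Lemma~\ref{lma:Kos} gives
\[X\otimes X'\cong X\otimes\Kos(x'-x)\cong X\otimes C(G),\]
and hence $j_H(X\otimes X')\cong E\otimes C(G)$. By \eqref{eq:Green} and the claim, there are natural isomorphisms
\[\Theta'\Theta(A)\cong j_G\big(A\otimes j_H(X\otimes X')\big)\cong j_G\big(A\otimes E\otimes C(G)\big)\cong A\otimes E\cong A.\]
By symmetry, $\Theta\Theta'\cong\id$ on $KK^H_I$.

Since $\Theta(A)\rtimes H=(A\otimes E)\rtimes G$, the claim also provides the first $KK$-equivalence, with the stated effect on $K$-theory. The restriction of $X$ to $G$ is $\Kos(x)\cong C(G)$. Therefore $\Theta(A)\cong(A\otimes C(G))\rtimes G\cong A$ in $KK$. Finally, the forgetful map of $\Theta(A)$ is the restriction map $K_*^{G\times H}(A\otimes X)\to K_*^G(A\otimes X)$. It takes $u\otimes\iota$ to $u\otimes[1]\in K_*^G(A\otimes C(G))=K_*(A)$, which is the image of $u$ under the forgetful map of $A$.
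\end{proof}

\begin{thm}\label{thm:bij}
Let $A$ be a unital Kirchberg algebra. The assignment $(D,u)\mapsto(\Theta D,u\otimes\iota)$ induces a bijection from the conjugacy classes of Kirchberg actions of $G$ on $A$ that lie in $KK^G_I$ to those of $H$ on $A$ that lie in $KK^H_I$. Corresponding actions have isomorphic fixed point algebras.

If $s_G=s_H$, then $\Theta\colon KK^G\to KK^H$ is an equivalence, and the bijection applies to all Kirchberg actions on $A$.
\end{thm}

\begin{proof}
Both $\Theta$ and $\Theta'$ preserve nuclearity, and $u\mapsto u\otimes\iota$ is a natural isomorphism. So the assignment is a bijection on isomorphism classes of pairs with $D$ nuclear. By Theorem~\ref{thm:GS}, it is a bijection on conjugacy classes of Kirchberg actions. For corresponding actions, Theorem~\ref{thm:equiv} gives unit-preserving $KK$-equivalences between the underlying algebras and between the fixed point algebras. These lift to isomorphisms by the Kirchberg--Phillips theorem \cite{Phi}. If $s_G=s_H=s$, take $I=\{s+1,\dots,r\}$. Then $w$ is a unit of $R(G)$, so $KK^G_I=KK^G$, and likewise for $H$.
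\end{proof}

The hypotheses of Theorem~\ref{A} are necessary for the existence of an equivalence taking $\C$ to $\C$. Such an equivalence gives $R(G)\cong R(H)$, and $R(G)$ has Krull dimension $r+1$ and unit group of rank $r-s$.

\section{Actions with the Rokhlin property}

In this section we take $I=\{1,\dots,r\}$. We show that Rokhlin actions lie in $KK^G_I$, and that the bijection of Theorem~\ref{thm:bij} respects the Rokhlin property.

Following \cite{HW}, an action of $G$ on a unital algebra $A$ has the \emph{Rokhlin property} if there is a unital equivariant homomorphism $(C(G),\Lt)\to A_\infty\cap A'$, where $\Lt$ is left translation. Multiplication then defines an equivariant homomorphism
\begin{equation}\label{eq:split}
C(G)\otimes A\to A_\infty\quad\text{with}\quad1\otimes a\mapsto a.
\end{equation}
The property passes to invariant corners, to unital inductive limits, and to tensor products with arbitrary unital $G$-algebras. If $A$ is a Kirchberg algebra, then so are $A^G$ and $A\rtimes G$ \cite{GarCP}. If $A$ absorbs $\Ot$, then so does $A\rtimes G$ \cite{HW}.

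The first part of the next lemma is a standard argument; compare \cite{BS}. A model action as in the third part was first constructed in \cite{AK}.

\begin{lma}\label{lma:Rok}\leavevmode
\begin{enumerate}
\item Let $B\subseteq D$ be a unital inclusion of $G$-algebras, and suppose that the inclusion $B\to B_\infty$ extends to an equivariant homomorphism $\psi\colon D\to B_\infty$. If a nuclear unital $G$-algebra $C$ maps unitally and equivariantly to $D_\infty\cap D'$, then it also maps to $B_\infty\cap B'$ in this way.
\item A Rokhlin action on a unital Kirchberg algebra is a Kirchberg action.
\item If $G$ is a Hodgkin group, then the Kirchberg action associated to $(C(G),[1])$ has the Rokhlin property.
\end{enumerate}
\end{lma}

\begin{proof}
(1). By the Choi--Effros theorem and averaging over $G$, there are equivariant unital completely positive maps $\varphi\colon C\to D$ that are almost multiplicative and almost central, on any given finite sets and to any given tolerance. Lift $\psi\circ\varphi$ in the same way to a sequence of maps $C\to B$. Sufficiently late terms of this sequence are again almost multiplicative, and almost commute with a given finite subset of $B$. A sequence of such maps defines the required homomorphism.

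(2). The diagonal action on $D=C(G)\otimes A$ is conjugate to $\Lt\otimes\id$, and $A\cong A\otimes\OI$. Hence $C=(C(G)\otimes\OI,\Lt\otimes\id)$ maps to $D_\infty\cap D'$. By \eqref{eq:split} and~(1), it maps to $A_\infty\cap A'$. Every action $\gamma$ on $\OI$ embeds in $C$ by $a\mapsto(g\mapsto\gamma_{g^{-1}}(a))$. So the action on $A$ is isometrically shift-absorbing.

(3). Let $C$ be as in~(2). Choose a non-unitary isometry $t\in\OI$. The corner of $\OI$ cut out by $1-tt^*$ contains a unital copy of $\Ot$. Let $\theta$ be a unital embedding of $C$ into that copy. Define a unital equivariant endomorphism $\varphi$ of $C$ by
\[\varphi(a)(g)=t\,a(g)\,t^*+\theta(g^{-1}\cdot a).\]
If $a\neq0$, then $\varphi(a)$ vanishes nowhere, so it is full. Thus $L=\varinjlim(C,\varphi)$ is a Kirchberg algebra with a Rokhlin action.

The algebra $C^G=\OI$ is a full corner in $C\rtimes G$, and $\varphi$ restricts to a unital endomorphism of it. It follows that $L\rtimes G$ satisfies the UCT, and that $C(G)\to L$ is an isomorphism on $K_*^G$. By Theorem~\ref{thm:MN}, this unital map is a $KK^G$-equivalence. Now apply~(2) and Theorem~\ref{thm:GS}.
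\end{proof}

\begin{thm}\label{thm:Rok}
Let $G$ and $H$ be Hodgkin groups of the same rank, and let $A$ be a unital Kirchberg algebra. The bijection of Theorem~\ref{thm:bij} restricts to a bijection between the conjugacy classes of all Rokhlin actions of $G$ on $A$ and those of all Rokhlin actions of $H$ on $A$.
\end{thm}

\begin{proof}
Fix a Rokhlin action of $G$ on $A$.

\smallskip
\textbf{Claim 1:} \emph{$A$ belongs to $KK^G_I$.}
Let $D$ carry a Kirchberg action equivalent to $\C/w$. Since $w$ has virtual dimension one, $D$ is $KK$-contractible, so $D\cong\Ot$. The action on $A\otimes D$ has the Rokhlin property, and hence $(A\otimes D)\rtimes G$ absorbs $\Ot$. Theorem~\ref{thm:MN} gives $A\otimes\C/w\cong0$, which is the claim.

\smallskip
\textbf{Claim 2:} \emph{the corresponding action of $H$ has the Rokhlin property.}
Let $X_0$ carry the Kirchberg action of $G\times H$ associated to $(X,\iota)$. Its restriction to $H$ is isometrically shift-absorbing, because $L^2(G\times H)$ restricts to a multiple of $L^2(H)$. By Lemma~\ref{lma:Kos}(2), this restriction is the Kirchberg action associated to $(C(H),[1])$. It therefore has the Rokhlin property, by Lemma~\ref{lma:Rok}(3).

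The diagonal action of $G$ on $A\otimes X_0$ has the Rokhlin property. Hence $B=(A\otimes X_0)^G$ is a unital Kirchberg algebra, and it is an $H$-invariant full corner in $(A\otimes X_0)\rtimes G$. This gives
\[(B,[1_B])\cong(\Theta A,[1_A]\otimes\iota)\]
in $KK^H$. By Lemma~\ref{lma:Rok}(2), it suffices to show that $H$ acts on $B$ with the Rokhlin property.

Tensor \eqref{eq:split} with $X_0$ and take $G$-fixed points. Averaging identifies $((A\otimes X_0)_\infty)^G$ with $B_\infty$. We thus obtain an $H$-equivariant homomorphism
\[(C(G)\otimes A\otimes X_0)^G\to B_\infty\]
extending the inclusion of $B$. Evaluation at $1\in G$ identifies its domain with $A\otimes X_0$, where $H$ acts on the second factor. This action has the Rokhlin property. The claim follows from Lemma~\ref{lma:Rok}(1), applied to $C(H)$.
\smallskip

Conversely, start with a Rokhlin action $\beta$ of $H$. By Claim~1 for $H$, it corresponds to a Kirchberg action $\alpha$ of $G$. By Claim~2 for $\Theta'$, the action $\alpha$ is $KK^G$-equivalent to a Rokhlin action on some unital Kirchberg algebra $A_1$. Every class in $K_0^G(A_1)$ is represented by a nonzero invariant projection. So Theorem~\ref{thm:GS} shows that $\alpha$ is conjugate to the action on an invariant corner of $A_1$, and $\alpha$ has the Rokhlin property.
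\end{proof}

Taking $H=\T^r$ proves Theorem~\ref{B}. Since Rokhlin actions of the circle are dual actions \cite{Gar}, we also obtain the following.

\begin{cor}
A unital Kirchberg algebra $A$ admits a Rokhlin action of a given Hodgkin group of rank $r$ if and only if it admits one of $\T^r$. If $\alpha$ is a Rokhlin action of $SU(2)$ on $A$, then $A$ is isomorphic to a crossed product of $A^\alpha$ by $\Z$.
\end{cor}

\section{Equivariant \texorpdfstring{$KK$}{KK}-theory as a category of diagrams}

In this section $G=\tG/Z$ is an arbitrary connected group of rank $r$, with $\tG$ a Hodgkin group and $Z$ finite and central. We assemble the twisted crossed products of a $G$-algebra into a diagram, and show that no information is lost; see Theorem~\ref{thm:diag}.

We use the stable symmetric monoidal $\infty$-category $\kk$ of separable $C^*$-algebras \cite{LN,BEL}. Its homotopy category is the triangulated category $KK$. It receives a symmetric monoidal functor from the category of $C^*$-algebras, which takes mapping cone sequences to fiber sequences and countable direct sums to coproducts. We write $\map$ for mapping spectra and $\Ho$ for homotopy categories.

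\begin{nota}\label{nota:Lambda}
Apply Notation~\ref{nota:R} to $\tG$, and put $R=R(\tG)$ and $\Pi=\N^s\times\Z^{r-s}$, where $0\in\N$. For $n\in\Pi$, let $V^n=V_1^{\otimes n_1}\otimes\dots\otimes V_r^{\otimes n_r}$. The group $Z$ acts on $V^n$ by a character $\deg n\in\hZ$. The classes $v^n$ form a basis of $R$, so $\deg\colon\Pi\to\hZ$ is onto.

Let $\Lambda$ be the category with object set $\hZ$, whose arrows $\chi\to\chi'$ are the $n\in\Pi$ with $\chi+\deg n=\chi'$. A functor from $\Lambda$ to abelian groups is the same as a $\hZ$-graded $R$-module.
\end{nota}

The category $\Lambda$ is $r$-dimensional in the following sense. As an $\infty$-category, the monoid $\N$ is presented by the simplicial circle $\Delta^1/\partial\Delta^1$, and $\Z$ is obtained by inverting its edge. Let $J$ be the finite covering of $(\Delta^1/\partial\Delta^1)^r$ determined by $\deg$. Passing to products and coverings, we find that $\Fun(\Lambda,\mathcal C)$ is equivalent to the full subcategory of $\Fun(J,\mathcal C)$ on the diagrams that invert the edges in the last $r-s$ coordinate directions.

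If $\mathcal C$ is stable, the skeleta of $J$ give a natural finite filtration of $\map(X,Y)$, for diagrams $X$ and $Y$. Its layers are
\begin{equation}\label{eq:skel}
\prod_\sigma\Omega^m\map\big(X(\sigma_0),Y(\sigma_m)\big),\qquad0\le m\le r.
\end{equation}
Here $\sigma$ runs over the nondegenerate $m$-simplices of $J$, and $\sigma_0$ and $\sigma_m$ are the first and last vertices of $\sigma$.

\begin{df}
For $\chi\in\hZ$, put $\Hi_\chi=\bigoplus_{\deg n=\chi}V^n$ and $M_\chi=\K(\Hi_\chi)$. Since $Z$ acts on $\Hi_\chi$ by scalars, $M_\chi$ is a $G$-algebra. Identify $V^n\otimes V^m$ with $V^{n+m}$ by placing the new copies of each $V_i$ after the old ones. For an arrow $m\colon\chi\to\chi'$, this embeds $\Hi_\chi\otimes V^m$ in $\Hi_{\chi'}$ and gives an equivariant homomorphism
\[\rho_m\colon M_\chi\to M_{\chi'},\qquad\rho_m(a)=a\otimes1_{V^m}.\]
We have $\rho_{m'}\rho_m=\rho_{m+m'}$. For a $G$-algebra $A$, define $\Psi(A)\in\Fun(\Lambda,\kk)$ by
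\[\Psi(A)(\chi)=(A\otimes M_\chi)\rtimes G.\]
\end{df}

The central subgroup $Z$ decomposes $A\rtimes\tG$ into a direct sum of twisted crossed products by $G$, and these are Morita equivalent to the algebras $\Psi(A)(\chi)$. Thus $K_*(\Psi(A)(\chi))$ is the part of $K_*^{\tG}(A)$ with central character $\chi$. The map $\rho_m$ tensors an equivariant module with $V^m$. Hence $K_*(\Psi A)=K_*^{\tG}(A)$ as graded $R$-modules.

At each vertex, $\Psi$ is homotopy invariant, equivariantly stable and split exact. Equivalences of diagrams are detected at the vertices, so the universal property of $KK^G$ \cite{Tho} gives a functor
\[\Psi\colon KK^G\to\Ho\Fun(\Lambda,\kk).\]
It is exact, because the construction commutes with suspensions and mapping cones.

\begin{thm}\label{thm:diag}
The functor $\Psi$ is an equivalence. An object $A$ is isomorphic to a nuclear $G$-algebra if and only if every $\Psi(A)(\chi)$ is $KK$-equivalent to a nuclear algebra.
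\end{thm}

\begin{proof}
Evaluation at $\chi$ has a left adjoint $L_\chi\colon\kk\to\Fun(\Lambda,\kk)$, given by
\[(L_\chi B)(\chi')=\bigoplus_{m\colon\chi\to\chi'}B.\]
Put $\overline M_\chi=\K(\overline{\Hi}_\chi)$. Since $\overline\Hi_\chi\otimes\Hi_\chi$ is a representation of $G$, we have $\overline M_\chi\otimes M_\chi\cong\C$ in $KK^G$. For $B$ with the trivial action, the Green--Julg theorem therefore gives an adjunction
\begin{equation}\label{eq:adj}
KK^G(B\otimes\overline M_\chi,A)\cong KK(B,\Psi(A)(\chi)).
\end{equation}
Its unit is the tensor product of $\id_B$ with $1\in R(G)=K_0^G(\overline M_\chi\otimes M_\chi)$.

\smallskip
\textbf{Claim 1:} \emph{the map $L_\chi B\to\Psi(B\otimes\overline M_\chi)$ induced by the unit is an equivalence.}
At the vertex $\chi'$, it is the tensor product of $\id_B$ with a morphism
\[\bigoplus_{m\colon\chi\to\chi'}\C\to(\overline M_\chi\otimes M_{\chi'})\rtimes G.\]
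The target is a direct sum of elementary algebras, and its $K_0$-group is the part of $R$ of degree $\chi'-\chi$. The generator of the $m$-th summand is sent to $v^m$. These monomials form a basis of that part, which proves the claim.
\smallskip

Let $\mathcal P\subseteq KK^G$ be the triangulated subcategory generated by the objects $B\otimes\overline M_\chi$. By Claim~1 and \eqref{eq:adj}, $\Psi$ is bijective on morphisms from $B\otimes\overline M_\chi$ to any $A$. By the five lemma, it is bijective on morphisms from any object of $\mathcal P$ to any $A$. In particular, the essential image of $\mathcal P$ is a triangulated subcategory containing all $L_\chi B$.

\smallskip
\textbf{Claim 2:} \emph{every diagram $X$ lies in the essential image of $\mathcal P$.}
As a functor of $Y$, the layer \eqref{eq:skel} is corepresented by the finite sum $\bigoplus_\sigma\Sigma^mL_{\sigma_m}X(\sigma_0)$. By the Yoneda lemma, $X$ is a finite iterated extension of these objects.

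\smallskip
\textbf{Claim 3:} \emph{if $\Psi(A)=0$, then $A=0$.}
In this case $A\rtimes\tG\cong0$, so $A\cong0$ in $KK^{\tG}$ by Theorem~\ref{thm:MN}. The inflation map $KK^G(A,A)\to KK^{\tG}(A,A)$ is injective. Indeed, a left inverse is obtained by averaging the operator of a Kasparov cycle over $\tG$ and passing to the $Z$-invariant submodule. Hence $\id_A=0$ in $KK^G$.
\smallskip

Given $A$, Claim~2 provides $A_0\in\mathcal P$ and an isomorphism $\Psi(A_0)\to\Psi(A)$. It lifts to a morphism $A_0\to A$, which is invertible by Claim~3. Thus $\mathcal P=KK^G$, and $\Psi$ is an equivalence.

If the vertices of $\Psi(A)$ are equivalent to nuclear algebras, the proof of Claim~2 builds $A_0$ from nuclear algebras by finitely many cones. The converse is clear.
\end{proof}

Together with Theorem~\ref{thm:GS}, this classifies the Kirchberg actions of $G$ by diagrams $X$ of nuclear algebras with a distinguished element of $K_0(X(0))$. In rank one, no coherence data remain.

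\begin{cor}\label{cor:rankone}\leavevmode
\begin{enumerate}
\item The conjugacy classes of Kirchberg actions of $SU(2)$ are in bijection with the isomorphism classes of pairs $(B,\xi)$, where $B$ is a unital Kirchberg algebra and $\xi\in KK(B,B)$.
\item Those of $SO(3)$ are in bijection with the isomorphism classes of quadruples $(B_0,B_1,\xi_0,\xi_1)$. Here $B_0$ is a unital Kirchberg algebra, $B_1$ is a stable Kirchberg algebra, and $\xi_j\in KK(B_j,B_{1-j})$.
\end{enumerate}
The algebras $B$ and $B_0$ are the fixed point algebras. The $KK$-classes are given by tensoring with the defining representation of $SU(2)$.
\end{cor}

\begin{proof}
Here $J$ is an oriented cycle with one or two edges. Equivalence classes of diagrams on a graph in $\kk$ are the same as isomorphism classes of such diagrams in $KK$. Now use Theorems~\ref{thm:diag} and~\ref{thm:GS}, and apply the Kirchberg--Phillips theorem at each vertex.
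\end{proof}

For $\T$, the same argument gives the pairs $(B,\xi)$ with $\xi$ invertible, in agreement with Nakamura's classification of aperiodic automorphisms \cite{Nak}.

\section{\texorpdfstring{$K$}{K}-theoretic classification}

We keep the notation of the previous section and prove Theorem~\ref{D}. The idea is that an $r$-dimensional diagram only involves homotopies up to dimension $r$. In that range, and away from small primes, modules over $KU$ cannot be told apart from $2$-periodic complexes.

Let $\ell$ be the least prime with $2\ell-3\ge r$, so that $N$ is the product of the primes less than $\ell$. Put $k=\Z[1/N]$. Let $KU$ be the commutative ring spectrum $\map_\kk(\C,\C)$. We compare
\[F_1=KU[1/N]\qquad\text{and}\qquad F_2=k[\beta^{\pm1}],\]
where $F_2$ is a commutative differential graded ring with $|\beta|=2$ and zero differential. Both are $E_\infty$-rings with homotopy ring $k[\beta^{\pm1}]$. For $F\in\{F_1,F_2\}$, let $\Mod^c(F)$ be the $\infty$-category of $F$-modules with countable homotopy groups.

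Let $\mathcal B\subseteq KK^G$ consist of those $A$ for which $A\rtimes\tG$ satisfies the UCT and $N$ is invertible on $K_*^{\tG}(A)$. Let $\mathcal A$ be the derived category of $2$-periodic complexes of $\hZ$-graded $R[1/N]$-modules with countable homology. Then
\begin{equation}\label{eq:models}
\mathcal B\simeq\Ho\Fun(\Lambda,\Mod^c(F_1))\qquad\text{and}\qquad\mathcal A\simeq\Ho\Fun(\Lambda,\Mod^c(F_2)).
\end{equation}
Indeed, $\map(\C,-)$ is exact, preserves countable sums, and takes $\C$ to $KU$. It therefore identifies the bootstrap class in $\kk$ with $\Mod^c(KU)$, and the first equivalence follows from Theorem~\ref{thm:diag}. The second is the rectification of diagrams of differential graded modules \cite[Proposition~1.3.4.25]{HA}.

Put $P=F\oplus\Sigma F$ and $E(F)=\tau_{\ge0}\End_F(P)$. This is a connective associative ring spectrum. The two summands of $P$ give idempotents $e_0,e_1\in\pi_0E(F)$.

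\begin{lma}\label{lma:trunc}
There is an equivalence of $E_1$-rings $\tau_{\le r}E(F_1)\simeq\tau_{\le r}E(F_2)$ that preserves $e_0$ and $e_1$.
\end{lma}

\begin{proof}
Let $\Sph$ be the sphere spectrum. By Serre's theorem, $\pi_i\Sph[1/N]$ vanishes for $0<i<2\ell-3$, and is cyclic of order $\ell$ for $i=2\ell-3$. Let $S$ be the $E_\infty$-ring obtained from $\Sph[1/N]$ by attaching an $E_\infty$-cell of dimension $2\ell-2$ along a generator. As a module, $S$ is built from the ordinary cone of that generator by attaching cells of dimension at least $4\ell-4$. Hence $\pi_0S=k$, and $\pi_iS=0$ for $0<i\le r$. Since $F$ has no homotopy in odd degrees, there is a map of $E_\infty$-rings $S\to F$.

Let $T$ be the path algebra over $S$ of the quiver with two vertices and one arrow of degree one in each direction. That is, $T$ is the tensor algebra over $S\times S$ of the off-diagonal bimodule $\Sigma S\oplus\Sigma S$. As a spectrum,
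\[T=\bigoplus_{j\ge0}\Sigma^j(S\oplus S).\]
So for $0\le i\le r$, the $k$-module $\pi_iT$ is free on the two paths of length $i$.

The $S$-algebra $\End_F(P)$ receives a diagonal map from $S\times S$. Extend it to $T$ by sending the two arrows to
\[1\in\pi_0F=\pi_1\map_F(F,\Sigma F)\qquad\text{and}\qquad\beta\in\pi_2F=\pi_1\map_F(\Sigma F,F).\]
Since $T$ is connective, we obtain a ring map $T\to E(F)$. Both elements are invertible up to a shift, so the two paths of length $i$ are sent to a basis of $\pi_iE(F)\cong k^2$. Therefore $\tau_{\le r}T\simeq\tau_{\le r}E(F)$. The ring $T$ is the same for $F_1$ and $F_2$.
\end{proof}

We fix this equivalence and write $\overline E$ for the common truncation. Let $\mathcal M$ be the full subcategory of right $\overline E$-modules consisting of the cofibers of maps $Q_1\to Q_0$ that are injective on $\pi_0$, where $Q_0$ and $Q_1$ are countable sums of copies of $e_0\overline E$ and $e_1\overline E$.

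Fix $F\in\{F_1,F_2\}$ and write $E=E(F)$. For $M\in\Mod^c(F)$, put
\[\nu M=\tau_{\ge0}\map_F(P,M)\qquad\text{and}\qquad\overline\nu M=\nu M\otimes_E\overline E.\]
Then $\pi_0\overline\nu M=\pi_0M\oplus\pi_1M$, and the idempotents pick out the two summands. We call $M$ \emph{free} if it is a countable sum of copies of $F$ and $\Sigma F$.

\begin{lma}\label{lma:compare}
The functor $\overline\nu$ takes values in $\mathcal M$, and the induced functor
\[\Ho\Fun(\Lambda,\Mod^c(F))\to\Ho\Fun(\Lambda,\mathcal M)\]
is full, essentially surjective, and reflects isomorphisms. It is bijective on morphisms out of any diagram whose vertices are free.
\end{lma}

\begin{proof}
Since $k$ is a principal ideal domain, every $M$ has a resolution $P_1\to P_0\to M$. By this we mean a cofiber sequence, with $P_0$ and $P_1$ free, that is short exact on homotopy groups. The functors $\nu$ and $\tau_{\le r}\nu$ take it to cofiber sequences. Moreover, $\nu$ takes free modules to sums of copies of $e_0E$ and $e_1E$. It follows that $\overline\nu M\in\mathcal M$, and that $\overline\nu M\simeq\tau_{\le r}\nu M$ as $E$-modules.

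The functor $\nu$ is fully faithful. On mapping spaces with a free source this holds by construction, and the general case follows from the resolution. By adjunction, there is a fiber sequence of spectra
\[\map_E(\nu M,\tau_{>r}\nu M')\to\map_E(\nu M,\nu M')\to\map_{\overline E}(\overline\nu M,\overline\nu M').\]
Its first term is $(r+1)$-connective when $M$ is free. By the resolution, it is $r$-connective for every $M$.

Now let $X$ and $Y$ be diagrams. By \eqref{eq:skel}, the fiber of
\[\map(\nu X,\nu Y)\to\map(\overline\nu X,\overline\nu Y)\]
is $0$-connective, and it is $1$-connective if the vertices of $X$ are free. So this map is surjective on $\pi_0$, and bijective in the second case. Since $\nu$ is fully faithful, this proves fullness and the last assertion. The formula for $\pi_0\overline\nu M$ shows that isomorphisms are reflected.

It remains to prove essential surjectivity. A map $Q_1\to Q_0$ as in the definition of $\mathcal M$ lifts to a map of free $F$-modules. The lift is injective on $\pi_0$ and $\pi_1$, hence on all homotopy groups, so it is a resolution of its cofiber. Thus $\overline\nu\colon\Mod^c(F)\to\mathcal M$ is essentially surjective. Replace this functor by an equivalent categorical fibration, and lift a given diagram $J\to\mathcal M$ one simplex at a time. Vertices and edges lift by what we have shown. For $2\le m\le r$, the obstruction to lifting an $m$-simplex lies in $\pi_{m-2}$ of a homotopy fiber of the map that $\overline\nu$ induces on a mapping space. These fibers are $r$-connective, so the obstruction vanishes. The lifted diagram inverts the required edges, because $\overline\nu$ reflects equivalences.
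\end{proof}

By \eqref{eq:models} and Lemma~\ref{lma:compare}, we have functors
\[\mathcal B\longrightarrow\Ho\Fun(\Lambda,\mathcal M)\longleftarrow\mathcal A.\]
For $A\in\mathcal B$, choose a complex $C(A)\in\mathcal A$ together with an isomorphism between the images of $A$ and $C(A)$. In the next theorem, $\Z$ is an $R$-module through the dimension homomorphism.

\begin{thm}\label{thm:alg}
The assignment $A\mapsto C(A)$ is a bijection from the isomorphism classes in $\mathcal B$ to those in $\mathcal A$. It has the following properties.
\begin{enumerate}
\item $H_*(C(A))\cong K_*^{\tG}(A)$ as graded $R$-modules.
\item A homomorphism $K_*^{\tG}(A)\to K_*^{\tG}(B)$ is induced by an element of $KK^G(A,B)$ if and only if it is induced by a morphism $C(A)\to C(B)$ in $\mathcal A$. If it is bijective, then every such lift is invertible.
\item $K_*(A)\cong H_*(\Z\otimes_R^LC(A))$.
\end{enumerate}
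\end{thm}

\begin{proof}
A full, essentially surjective functor that reflects isomorphisms is bijective on isomorphism classes. This gives the bijection. Both $K_*^{\tG}$ and $H_*$ are computed by $\pi_0$ on $\Ho\Fun(\Lambda,\mathcal M)$, so (1) and~(2) follow from Lemma~\ref{lma:compare} as well.

For~(3), we identify the diagram of the translation action on the function algebra $C(G)$. Let $Y_i$ be the sphere spectrum with an endomorphism of degree $\dim V_i$. The smash product of the $Y_i$ is a diagram of spectra indexed by the monoid $\Pi$. Let $Y$ be its pullback to $\Lambda$.

\smallskip
\textbf{Claim:} \emph{$\Psi(C(G))\simeq Y\otimes\C$.}
For a $G$-algebra $D$, there is a natural isomorphism $(C(G)\otimes D)\rtimes G\cong\K(L^2(G))\otimes D$. So $\Psi(C(G))$ is equivalent to the diagram $\chi\mapsto M_\chi$. We have $\bigoplus_\chi\Hi_\chi=\bigotimes_i\mathcal F_i$, where $\mathcal F_i=\bigoplus_nV_i^{\otimes n}$, with $n\in\N$ for $i\le s$ and $n\in\Z$ otherwise. The corner inclusions $M_\chi\to\bigotimes_i\K(\mathcal F_i)$ form an equivalence of diagrams, where the $i$-th factor carries the endomorphism $a\mapsto a\otimes1_{V_i}$. An object of $\kk$ with a single endomorphism is determined by its image in $KK$. Hence the $i$-th factor is equivalent to $Y_i\otimes\C$, and the claim follows.
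\smallskip

For both choices of $F$ and for $j=0,1$, the diagram $Y\otimes\Sigma^jF$ has free vertices, and $\overline\nu$ takes it to $Y\otimes e_j\overline E$. The last assertion of Lemma~\ref{lma:compare} gives
\[KK_j^G(C(G),A)\cong\mathrm{Hom}_{\mathcal A}(Y\otimes\Sigma^jF_2,C(A)).\]
By Poincar\'e duality \cite{Kas}, the left-hand side is $K_j^G(C_0(TG)\otimes A)\cong K_{j+\dim G}(A)$.

The diagram $Y\otimes F_2$ is the pullback along $\Lambda\to\Pi$ of the $R$-module $k$, made $2$-periodic. Pullback is left adjoint to forgetting the $\hZ$-grading. So the right-hand side is $H_j\mathrm{RHom}_R(\Z,C(A))$. The Koszul resolution of $\Z$ over $R$ is self-dual of length $r$, so this group is $H_{j+r}(\Z\otimes_R^LC(A))$. Since $\dim G\equiv r\pmod2$, part~(3) follows.
\end{proof}

\begin{cor}\label{cor:class}
The assignment $A\mapsto(C(A),[1_A])$ is a bijection from the conjugacy classes of Kirchberg actions in $\mathcal B$ to the isomorphism classes of pairs $(C,u)$, where $C\in\mathcal A$ and $u\in H_0(C)$ has trivial $\hZ$-degree. A unit-preserving isomorphism $K_*^{\tG}(A)\to K_*^{\tG}(B)$ is induced by a conjugacy if and only if it is induced by a morphism $C(A)\to C(B)$.
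\end{cor}

\begin{proof}
The part of $K_0^{\tG}(A)$ of trivial degree is $K_0^G(A)$. Every object of $\mathcal B$ is isomorphic to a nuclear one, by Theorem~\ref{thm:diag}. Now combine Theorems~\ref{thm:GS} and~\ref{thm:alg}.
\end{proof}

Complexes with zero differential show that every pair of countable graded $R[1/N]$-modules is the equivariant $K$-theory of a Kirchberg action. We close with an example in which one module has infinitely many realizations.

\begin{eg}\label{eg}
Let $G=SU(4)$, so that $R=\Z[x_1,x_2,x_3]$. Let $\partial_1,\partial_2,\partial_3$ be the contraction operators on $L=\Q[x_1,x_2,x_3]\otimes\bigwedge\Q^3$, and put
\[d=\sum_{i=1}^3(x_i-1)\partial_i\qquad\text{and}\qquad\omega=\partial_1\partial_2\partial_3.\]
For $\lambda\in\Q$, let $C_\lambda$ be the $2$-periodic complex $(L,d+\lambda\omega)$. The Koszul complex $(L,d)$ resolves the module $\Q$ on which every $x_i$ acts as $1$. Filtering by exterior degree shows that $H_0(C_\lambda)$ is this module, and that $H_1(C_\lambda)=0$.

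Let $\alpha_\lambda$ be the Kirchberg action with invariant $(C_\lambda,1)$. Its fixed point algebra is the unital UCT Kirchberg algebra with $(K_0,[1],K_1)=(\Q,1,0)$. The underlying algebra satisfies the UCT by Theorem~\ref{thm:MN}. Its $K$-theory vanishes by Theorem~\ref{thm:alg}(3), because $x_1$ is invertible on $H_*(C_\lambda)$ and zero on $\Z$. So $\alpha_\lambda$ is an action on $\Ot$.

We claim that these actions are pairwise non-conjugate. The exterior algebra over $\Q$ generated by the $\partial_i$, with zero differential, includes quasi-isomorphically in $\End_R(L,d)$. By the same finite filtration, the morphisms $C_\lambda\to C_\mu$ are computed by this exterior algebra with the differential
\[f\mapsto\mu\omega f-(-1)^{|f|}\lambda f\omega.\]
An even element $f$ with constant term $c$ has differential $c(\mu-\lambda)\omega$. If it is a cycle, it induces multiplication by $c$ on homology. Thus for $\lambda\ne\mu$, every morphism $C_\lambda\to C_\mu$ is zero on homology, and $\alpha_\lambda$ and $\alpha_\mu$ are not even $KK^G$-equivalent.
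\end{eg}

\end{document}
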